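\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sing}{sing\,supp}

\begin{document}

\title[Uniqueness from diffracted waves]{A Short Proof of Uniqueness in
Inverse Scattering by Diffracted Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulse that strikes a vertex of a rigid polygon produces a circular
diffracted front. Bao, Chen, Lu and Xiong showed that the waves from one
pulse, recorded along a curve at their arrival times, determine the visible
vertices of a convex polygon and the corners at those vertices. We give a
short proof of their theorem. At a fixed time the wave is singular on
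finitely many circles, and a primary diffracted front is recognized by its
centre and radius. The jump across this front is an analytic function of the
angle, whose axes of symmetry give the two edges. The proof needs no
comparison of the strengths of different waves and no symbol calculus. It
shows that one local snapshot per vertex suffices, and it applies to every
receiver that is not straight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Diffraction by a corner is one of the few scattering problems with an exact
solution. Sommerfeld \cite{So} solved it for a half-plane, Friedlander
\cite{Fr} treated pulses incident on a wedge, and Keller \cite{Ke} made such
solutions the basis of a ray theory. The tip radiates in all directions, so
a small receiver can detect it even when no reflected ray arrives there. Bao,
Chen, Lu and Xiong \cite{BCLX} turned this observation into two uniqueness
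theorems, one for corners and one for convex polygons. This paper gives
short proofs of both.

Let $K\subset\mathbb R^2$ be a closed polygonal obstacle, put
$\Omega=\mathbb R^2\setminus K$, and fix a known source point $O\in\Omega$.
We write $u_K$ for the solution of the Neumann problem
\begin{equation}\label{eq:wave}
\left\{\begin{aligned}
(\partial_t^2-\Delta)u_K&=0&&\text{in }\mathbb R\times\Omega,\\
\partial_\nu u_K&=0&&\text{on }\mathbb R\times\partial\Omega,\\
(u_K,\partial_tu_K)|_{t=0}&=(0,\delta_O).
\end{aligned}\right.
\end{equation}
The receiver is a \emph{curved segment} $l\subset\Omega$, by which we mean
a continuous arc that is not contained in a straight line.

\subsection{Corner identification}
We first consider an obstacle with a single vertex.

\begin{definition}
A \emph{corner} with tip $P$ is a closed sector $W$ whose exterior, in polar
coordinates $(\rho,\theta)$ centred at $P$, is
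\[
\{\rho>0,\ a<\theta<b\},\qquad b-a=2\pi\beta\in(0,2\pi).
\]
It is \emph{diffractive} if $1/\beta\notin\mathbb Z$. We put
$\lambda=1/(2\beta)$ and write $(r,a+\phi)$, with $0<\phi<b-a$, for the
coordinates of $O$.
\end{definition}

The diffracted wave reaches $x$ at time $t(x)=r+|x-P|$. Its principal part
is
\begin{equation}\label{eq:prin}
u^{\rm prin}_W(t,x)=-\frac{S(\theta)}{8\pi\sqrt{r\rho}}\,H(t-r-\rho),
\end{equation}
where $H$ is the Heaviside function, $H(0)=1$, and
\begin{equation}\label{eq:S}
S(\theta)=\sum_\pm
\frac{2\lambda\sin\pi\lambda}{\cos\lambda(\theta-a\pm\phi)-\cos\pi\lambda}
\end{equation}
is the \emph{diffraction coefficient}; see Lemma \ref{lem:jump}. The
finitely many $\theta\in(a,b)$ at which a denominator vanishes are called
\emph{exceptional}, and we use \eqref{eq:prin} only away from them.

\begin{theorem}[{\cite[Theorem 1]{BCLX}}]\label{thm:corner}
Let $W$ be a diffractive corner, with $O$ and a curved segment $l$ in its
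exterior. Assume that no hyperbola contains $O$ in one branch and $l$ in the
other. Then the times $t(x)$ and the values $u^{\rm prin}_W(t(x),x)$ for
$x\in l$ determine $W$, and hence $(P,r,\phi,\beta)$.
\end{theorem}

\subsection{Polygon identification}
Now let $K$ be a compact convex polygon. An \emph{edge line} is a line
containing an edge of $K$. Extending the two edges at a vertex $P$ to rays
gives a corner $W_P\supset K$ that agrees with $K$ near $P$. It is
diffractive because $1<1/\beta<2$.

\begin{definition}
A vertex $P$ is \emph{visible} from $y\in\Omega$ if the segment $[P,y]$
meets $K$ only at $P$. By convexity, this is equivalent to $y\notin W_P$.
\end{definition}

The \emph{arrival times} $t_1(x)<t_2(x)<\cdots$ at $x\in\Omega$ are the
successive times $t>|x-O|$ for which $x\in\sing u_K(t)$. A measurement
consists of an arrival time $t_i(x_0)$ and the localization
$[u_K(t_i(x_0))]_{x_0}$, which is the germ at $x_0$ of the distribution
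$u_K(t_i(x_0),\cdot)$. The times are observed quantities here, as they are
in \cite{BCLX}; see \S1.4, \S4 and Step 4 of \S5 there.

\begin{theorem}[cf.\ {\cite[Theorem 2]{BCLX}}]\label{thm:polygon}
Let $K$ be a compact convex polygon and $l\subset\Omega$ a curved segment.
Assume the no-grazing condition that $O$ lies on no edge line. Then the
measurements
\begin{equation}\label{eq:data}
\bigl(t_i(x_0),\,[u_K(t_i(x_0))]_{x_0}\bigr),\qquad x_0\in l,\quad i\ge1,
\end{equation}
determine the vertices $P_1,\dots,P_N$ that are visible from $O$ and from
every point of $l$, together with their corners. In particular they
determine $\{(P_j,r_j,\phi_j,\beta_j):1\le j\le N\}$.
\end{theorem}

In \cite{BCLX} the receiver may not consist solely of straight and
hyperbolic pieces. Such a receiver is a curved segment in our sense, so
Theorem \ref{thm:polygon} contains the theorem stated there. We deduce it
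from a statement about a single snapshot.

\begin{theorem}\label{thm:snapshot}
Let $K,\widetilde K$ be compact convex polygons that satisfy the no-grazing
condition, and let $O$ and $x_0$ lie outside both. Let $P$ be a vertex of
$K$ visible from $O$ and $x_0$, and put $T=|O-P|+|P-x_0|$. If
$u_K(T)-u_{\widetilde K}(T)$ is smooth near $x_0$, then $P$ is a vertex of
$\widetilde K$ and the two polygons have the same corner at $P$.
\end{theorem}

\subsection{Discussion}
The idea of reading a corner from its diffraction coefficient, by analytic
continuation and periodicity in the angle, is due to \cite{BCLX}. Our proof
departs from theirs in three places.
\begin{itemize}
\item They find the least period of $S$ by a case analysis of its poles. We
find its axes of symmetry from two Fourier coefficients.
\item They separate the fronts along $l$, and discard reflected and multiply
diffracted waves by their Sobolev orders. We fix the time and move along one
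circular front, which the other fronts meet in finitely many points. The
strength of those other fronts plays no role.
\item They carry the coefficient from the corner to the polygon with
microlocal cutoffs, a parametrix and a transport equation for conormal
symbols. We subtract the two solutions and follow one ray.
\end{itemize}
The external inputs are the explicit wave kernel of a flat cone, finite
speed of propagation, and the qualitative laws of propagation of
singularities. All of them concern the forward problem, and all are also
used in \cite{BCLX}.

The symmetry of $S$ about the edges is classical and reflects the method of
images. Our use of it is in the spirit of the reflection arguments of Cheng
and Yamamoto \cite{CY} and Alessandrini and Rondi \cite{AR} for
time-harmonic scattering by polygons and polyhedra. Among later works,
\cite{BCLX2} recovers the visible part of a convex cone in $\mathbb R^3$
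from arrival times and diffraction coefficients. Phiet and An \cite{PA}
recover polygonal cracks, under geometric hypotheses, from travel times
labelled by the number of diffractions. They also distinguish arrivals by
their travel times, which have the form $c+|x-Q|$ found in Lemma
\ref{lem:fronts} below.

\subsection*{Structure of the paper}
Section \ref{sec:forward} states the forward results. Section
\ref{sec:coefficient} shows that the diffraction coefficient determines a
corner with a given tip. Theorem \ref{thm:corner} is proved in Section
\ref{sec:corner}, and Theorems \ref{thm:polygon} and \ref{thm:snapshot} in
Section \ref{sec:polygon}.

\section{The analysis of waves on conic surfaces}\label{sec:forward}

Gluing two copies of $\overline\Omega$ along the boundary gives a flat
surface with a cone point at each vertex. The even extension of $u_K$ solves
the wave equation for the Friedrichs Laplacian on this surface; see
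\cite[\S5]{BW}.

\subsection{The wave kernel of a corner}
For a corner $W$ the doubled surface is a flat cone. Its wave kernel was
computed by Cheeger and Taylor \cite[Part II, \S4]{CT}; we use the form
displayed in \cite[\S1]{BFM}. Adding the contributions of $O$ and its image
gives, for $t>0$ and nonexceptional $\theta$,
\begin{multline}\label{eq:kernel}
u_W=\frac1{2\pi}\sum_\gamma
\bigl(t^2-r^2-\rho^2+2r\rho\cos\gamma\bigr)_+^{-1/2}\\
-\frac{\lambda H(t-r-\rho)}{4\pi^2}\sum_\psi\int_0^\sigma
\frac{\sin\psi}{\cosh\lambda s-\cos\psi}\,
\frac{ds}{\sqrt{2r\rho(\cosh\sigma-\cosh s)}}.
\end{multline}
Here $\cosh\sigma=(t^2-r^2-\rho^2)/(2r\rho)$. The index $\gamma$ runs over
those numbers $\theta-a\pm\phi+2\pi m/\lambda$, $m\in\mathbb Z$, that lie in
$(-\pi,\pi)$. The index $\psi$ runs over the four numbers
$\lambda(\pi\pm(\theta-a\pm\phi))$, with independent signs.

\subsection{Propagation of singularities}
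Let $u$ be a real solution of the wave equation. Call a unit vector $v$
\emph{singular} for $u$ at $(t,x)$ if $(t,x;1,-v)\in\mathrm{WF}(u)$. Then
$u$ is smooth near $(t,x)$ exactly when no $v$ is singular there. We use
three standard facts.

\begin{enumerate}
\item[(P1)] If $v$ is singular at $(t,x)$, it remains singular along the ray
$s\mapsto(t+s,x+sv)$, forwards and backwards, while the ray stays in the
open set where the equation holds \cite[Theorem 6.1.1]{DH}. We call this a
\emph{singular ray}. On the doubled surface the same statement covers rays
that are reflected by an edge or run along one.
\item[(P2)] If a singular ray of $u_K$ leaves a vertex at time $c$, then
some singular ray arrives at that vertex at time $c$. See \cite{CT}, or
\cite[Theorem I.2]{MW} with time reversed. This statement is local near the
cone point.
\item[(P3)] A solution of the Neumann problem in the part of a cone
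$\{0\le t<R-|y-z|\}$ outside the obstacle is determined there by its Cauchy
data on the base. In particular, $u_K(t)$ is supported in
$\{|y-O|\le|t|\}$. This is the usual energy inequality, applied after
mollifying $\delta_O$.
\end{enumerate}

\section{The diffraction coefficient of a corner}\label{sec:coefficient}

We first check the classical fact that \eqref{eq:prin} gives the jump of the
wave across the diffracted front.

\begin{lemma}\label{lem:jump}
Near a point of the front $t=r+\rho$ with nonexceptional
$\theta\in(a,b)$,
\[
u_W=f+H(t-r-\rho)\,g
\]
with $f,g$ smooth, and $g=-S(\theta)/(8\pi\sqrt{r\rho})$ on the front.
\end{lemma}

\begin{proof}
Since $\theta$ is not exceptional, none of the numbers
$\theta-a\pm\phi+2\pi m/\lambda$ equals $\pm\pi$, and every $\cos\psi$
differs from $1$. Thus no term enters or leaves the first sum in
\eqref{eq:kernel} near our point. Its brackets equal
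$2r\rho(1+\cos\gamma)>0$ on the front, so this sum is smooth.

In each integral substitute $s=\sigma\tau$ and write
\[
2(\cosh\sigma-\cosh\sigma\tau)=\sigma^2(1-\tau^2)\,h(\sigma^2,\tau),
\]
where $h$ is entire and $h(0,\tau)=1$. The integral becomes
$(r\rho)^{-1/2}$ times an analytic function of $(\sigma^2,\theta)$ near
$\sigma^2=0$, with value $\frac\pi2\cot\frac\psi2$ at $\sigma^2=0$. As
$\sigma^2$ is an analytic function of $\cosh\sigma$ near $1$, the integral
extends smoothly across the front. Finally, the identity
\[
\cot\frac{p+z}2+\cot\frac{p-z}2=\frac{2\sin p}{\cos z-\cos p}
\]
gives $\lambda\sum_\psi\cot\frac\psi2=S(\theta)$.
\end{proof}

Formula \eqref{eq:S} defines $S$ as a meromorphic function on $\mathbb C$.
Call $\alpha\in\mathbb R$ an \emph{axis} of $S$ if
$S(2\alpha-\theta)\equiv S(\theta)$.

\begin{lemma}\label{lem:axes}
For a diffractive corner, $S\not\equiv0$. Both $a$ and $b$ are axes of $S$,
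and the only possible axis in $(a,b)$ is the source direction $a+\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $a$ is an axis and $2\pi/\lambda=2(b-a)$ is a period, so
$b$ is an axis too. For real $p$ and $\operatorname{Im}z>0$, summing two
geometric series gives
$\sin p/(\cos z-\cos p)=2\sum_{n\ge1}\sin(np)\,e^{inz}$. Hence, for
$\operatorname{Im}\theta>0$,
\[
S(\theta)=8\lambda\sum_{n\ge1}A_n\,e^{in\lambda(\theta-a)},
\qquad A_n=\sin(n\pi\lambda)\cos(n\lambda\phi).
\]
We have $2\lambda\notin\mathbb Z$ and $0<\lambda\phi<\pi$. So if $A_1=0$,
then $\lambda\phi=\pi/2$ and $A_2=-\sin2\pi\lambda\ne0$. In particular
$S\not\equiv0$.

Let $\alpha\in(a,b)$ be an axis. Then $2(\alpha-a)$ is a period, so
$n\lambda(\alpha-a)\in\pi\mathbb Z$ whenever $A_n\neq0$. Since
$0<\lambda(\alpha-a)<\pi$, this forces $A_1=0$. Then $A_2\ne0$, and therefore
$\lambda(\alpha-a)=\pi/2=\lambda\phi$.
\end{proof}

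\begin{proposition}\label{prop:S}
Let $W,\widetilde W$ be diffractive corners with the same tip, and let $O$
lie outside both. If their diffraction coefficients agree on an open arc of
directions exterior to both, then $W=\widetilde W$.
\end{proposition}

\begin{proof}
Shift $(\tilde a,\tilde b)$ by a multiple of $2\pi$ so that the two angular
coordinates agree on the arc. Then the intervals $(a,b)$ and
$(\tilde a,\tilde b)$ overlap, and $S\equiv\widetilde S$ by analytic
continuation. If the intervals differ, an endpoint of one lies inside the
other; say $\alpha\in\{\tilde a,\tilde b\}$ lies in $(a,b)$. By Lemma
\ref{lem:axes}, $\alpha$ is an axis of $\widetilde S=S$, and so
$\alpha=a+\phi$. This puts $O$ on an edge of $\widetilde W$, a contradiction.
\end{proof}

\section{Recovering a corner}\label{sec:corner}

The tip is located as in \cite[\S4]{BCLX}, and Proposition \ref{prop:S}
then gives the edges.

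\begin{proof}[Proof of Theorem \ref{thm:corner}]
Let $W$ and $\widetilde W$ give the same data. The function
$|x-P|-|x-\widetilde P|$ equals $\tilde r-r$ on $l$ and $r-\tilde r$ at $O$.
If $P\ne\widetilde P$, then either $l$ lies in a line, or $l$ and $O$ lie on
opposite branches of a hyperbola with foci $P,\widetilde P$. Both cases are
excluded, so $P=\widetilde P$ and $r=\tilde r$. Since $l$ is connected and
not contained in a line, its directions from $P$ contain an open arc. By
\eqref{eq:prin}, $S=\widetilde S$ on a subarc free of exceptional
directions. Proposition \ref{prop:S} gives $W=\widetilde W$.
\end{proof}

\section{Detecting polygonal obstacles}\label{sec:polygon}

Let $K$ be a compact convex polygon. We locate the fronts of $u_K$, compute
the jump across a primary front, and then compare two polygons.

\subsection*{Step 1) Locating the fronts}
Call a pair $(Q,c)$ an \emph{emitter} of $K$ in either of the following
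cases:
\begin{enumerate}
\item[(i)] $c=0$, and $Q$ is $O$ or the mirror image of $O$ in an edge line;
\item[(ii)] $Q$ is a vertex, and $c$ is the length of a polygonal path
$O,Q_1,\dots,Q_m=Q$ in $\overline\Omega$ whose nodes $Q_k$ are vertices
of $K$.
\end{enumerate}
Distances between distinct vertices are bounded below, so for each $T>0$
only finitely many emitters have $c<T$. We call their circles
$\{|x-Q|=T-c\}$ the \emph{fronts of $K$ at time $T$}. For fixed $T$, the
centre and radius of a front determine its emitter.

\begin{lemma}\label{lem:fronts}
Let $v$ be singular for $u_K$ at $(T,x)$, where $T>0$ and $x\in\Omega$. Then
$x=Q+(T-c)v$ for some emitter $(Q,c)$ with $c<T$, and in case \textup{(ii)}
the segment $[Q,x]$ lies in $\overline\Omega$.
\end{lemma}

\begin{proof}
Follow the singular ray backwards by (P1). Whenever it reaches a vertex,
continue along an arriving singular ray supplied by (P2). A ray reflected
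transversally by an edge stays on the outer side of that edge line both
before and after the reflection, so by convexity it meets $K$ nowhere else.
The path therefore has either one reflection and no vertex, or no
reflection. It reaches time $0$ after finitely many segments. It lies in the
support of $u_K$, so by (P3) it is at $O$ at time $0$. If it meets no
vertex, we are in case (i). Otherwise the last vertex it visits before time
$T$, and the time of that visit, give an emitter of type (ii).
\end{proof}

In particular, every arrival time at $x$ has the form $c+|x-Q|$, so only
finitely many lie in any bounded interval. The sequence $t_i(x)$ thus
contains \emph{every} $t>|x-O|$ with $x\in\sing u_K(t)$.

\subsection*{Step 2) Reading the jump across a primary front}

\begin{lemma}\label{lem:compare}
Let $P$ be a vertex visible from $O$, let $W=W_P$ have diffraction
coefficient $S$, and let $T>r=|O-P|$. Then $u_K(T)-u_W(T)$ is smooth near
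all but finitely many points of the open arc
\[
C=\{x\notin W:\ |x-P|=T-r\}.
\]
Consequently, apart from finitely many points, $u_K(T)$ jumps across $C$ by
$-S(\theta)/\bigl(8\pi\sqrt{r(T-r)}\bigr)$, and all of $C$ lies in
$\sing u_K(T)$.
\end{lemma}

\begin{proof}
Since $K\subset W$, the difference $w=u_K-u_W$ solves the wave equation
outside $W$. The sets $K$ and $W$ agree near $P$, and both miss the rest of
the segment $[O,P]$. Hence they agree in a thin ellipse
\[
E=\{y:\ |y-O|+|y-P|<r+2\varepsilon\},\qquad\varepsilon>0.
\]
Consider the cone $\Gamma=\{0\le t<r+\varepsilon-|y-P|\}$. On the support of
$u_K$ in $\Gamma$ we have $|y-O|\le t$, and so
$|y-O|+|y-P|<r+\varepsilon$. Within $\Gamma$, then, $u_K$ satisfies the
Neumann condition on $\partial W$: inside $E$ this is the condition on
$\partial K$, and near the rest of $\partial W$ the wave vanishes. By (P3),
$w=0$ in $\Gamma$.

Now take $x\in C$ with nonexceptional direction, lying on no front of $K$ at
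time $T$ other than the circle containing $C$. This excludes finitely many
points, because distinct circles meet at most twice. By Lemmas
\ref{lem:fronts} and \ref{lem:jump}, the only vector that can be singular
for $u_K$ or $u_W$ at $(T,x)$ is $v=(x-P)/|x-P|$. The ray
\[
(r+s,\ P+sv),\qquad 0<s\le T-r,
\]
stays outside $W$, ends at $(T,x)$, and is interior to $\Gamma$ for
$s<\varepsilon/2$. By (P1), $v$ is not singular for $w$ at $(T,x)$. So $w$
is smooth near $(T,x)$.

Lemma \ref{lem:jump} now gives the jump. It is nonzero on a dense subset of
$C$, since $S$ is meromorphic and $S\not\equiv0$. The singular support is
closed, so it contains $C$.
\end{proof}

\subsection*{Step 3) Retrieving the visible corners}

\begin{proof}[Proof of Theorem \ref{thm:snapshot}]
Let $W$, $r$ and $C$ be as in Lemma \ref{lem:compare}, so that $x_0\in C$.
Let $U$ be an open neighbourhood of $x_0$, disjoint from both polygons, on
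which $u_K(T)-u_{\widetilde K}(T)$ is smooth. Choose $x\in C\cap U$ on no
edge line of $\widetilde K$, and on no front of $\widetilde K$ at time $T$
except possibly the circle containing $C$. Only finitely many points are
excluded.

By Lemma \ref{lem:compare}, $u_K(T)$ is singular at $x$, and hence so is
$u_{\widetilde K}(T)$. Apply Lemma \ref{lem:fronts} to $\widetilde K$ at
$(T,x)$. By the choice of $x$, the emitter it provides is $(P,r)$, which has
type (ii) because $r>0$. Thus $P$ is a vertex of $\widetilde K$, and $[P,x]$
avoids the interior of $\widetilde K$. So does $[O,P]$, since it is the only
path of length $r$ from $O$ to $P$.

It follows that neither $O$ nor $x$ is interior to the corner $\widetilde W$
of $\widetilde K$ at $P$. Neither lies on an edge line of $\widetilde K$, so
both lie outside $\widetilde W$. Lemma \ref{lem:compare} therefore applies
to both polygons on a short subarc of $C\cap U$ near $x$. The two jumps
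agree there, so $S=\widetilde S$ on an open arc of directions. Proposition
\ref{prop:S} gives $W=\widetilde W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Let $K$ and $\widetilde K$ satisfy the hypotheses and give the same
measurements \eqref{eq:data}. Let $P$ be a vertex of $K$ visible from $O$
and from all of $l$. Choose $x_0\in l$ off the line $OP$. Then
$T=|O-P|+|P-x_0|$ exceeds $|x_0-O|$, and $x_0\in\sing u_K(T)$ by Lemma
\ref{lem:compare}. By Step 1, $T=t_i(x_0)$ for some $i$. Equality of the
measurements gives $u_K(T)=u_{\widetilde K}(T)$ near $x_0$.

By Theorem \ref{thm:snapshot}, $P$ is a vertex of $\widetilde K$ with the
same corner. Visibility from $O$ and $l$ depends only on this corner, as do
the parameters $(P,r,\phi,\beta)$. Exchanging $K$ and $\widetilde K$
completes the proof.
\end{proof}

\begin{remark}
The proof gives a recovery procedure. In a snapshot taken at time $T$, look
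for a circular arc of singularities with centre $P\ne O$ and radius
$T-|O-P|$. Then $P$ is a vertex, and the jump across the arc gives $S$. By
Lemma \ref{lem:axes}, the edges at $P$ point along the first axes of $S$ met
on turning either way from a point of the arc, if the direction of $O$ is
skipped.
\end{remark}

\end{document}
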